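\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\def\c{\mathbb{C}}
\def\z{\mathbb{Z}}
\def\r{\mathbb{R}}
\def\p{\mathbb{P}}
\def\k{{\bf k}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\R{\mathcal{R}}
\def\Con{\textup{Con}}
\def\vol{\textup{vol}}
\def\ds{\textup{ds}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title[Uniform approximation of semigroups and graded algebras]
{Uniform approximation theorems for semigroups of integral points and Hilbert functions of graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kaveh and Khovanskii, a semigroup in $\z^n$ contains all the points of its group which lie deep enough in its cone. As a consequence, the Hilbert function of an algebra of almost integral type is asymptotic to a monomial. We prove uniform versions of both results. We bound the required depth by $\sigma+36K$, where $K$ is the doubling constant of a generating set and $\sigma$ measures its non-quadratic relations. This is sharp except for the value of the constant $36$. For a space of functions $L$ with $\dim L^2\le K\dim L$ we estimate $\dim L^k$ in every degree. It passes through fewer than $2K$ monomial regimes, each governed by a Newton-Okounkov body, and we locate the transitions between them. Finally, for arbitrary algebras of almost integral type we prove the growth theorem and the Fujita approximation theorem outside a number of scales which depends only on $K$ and the accuracy.
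\end{abstract}

\maketitle

\noindent{\it Key words:} semigroup of integral points, Newton-Okounkov body, Hilbert function, graded algebra, doubling constant, Koszul complex, Fujita approximation\\

\noindent{\it AMS subject classification:} 13D40, 14M25, 11P70, 52B20

\tableofcontents

\section*{Introduction}
This paper makes the main results of Kaveh and Khovanskii \cite{KK} uniform. We first recall those results and then state ours.

Let $S\subset\z^n$ be a semigroup, and let $G(S)$ and $\Con(S)$ be the group and the closed convex cone which it generates. Let $C'$ be a closed convex cone lying, apart from the origin, in the relative interior of $\Con(S)$. The {\it approximation theorem} \cite[Theorem 1]{KK} says that $S$ contains all the sufficiently distant points of $G(S)\cap C'$.

Next let $\k$ be an algebraically closed field of any characteristic and $F$ a field containing it. For $\k$-subspaces $L,M\subset F$ write $LM$ for the span of all products. A finite dimensional subspace $L$ gives the graded algebra $A_L=\bigoplus_k L^kt^k$. A graded algebra $A$ is of {\it almost integral type} if it is a graded subalgebra of some $A_L$. By \cite[Theorems 4 and 5]{KK}, the Hilbert function $H_A(k)$ of such an algebra is asymptotic on its support to $ak^q$. Here $q$ is the dimension and $a$ the normalized volume of the Newton-Okounkov body of $A$. Moreover $a$ is the limit of the corresponding coefficients for the subalgebras generated by single components $A_p$ (Fujita approximation). See \cite{LM} for a parallel theory and \cite{Cutkosky, CI} for extensions to more general algebras.

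These are statements about limits. They do not tell how deep a point must lie, when the asymptotic regime begins, or what happens before it begins. The answers we give are controlled by a {\it doubling constant}. For a finite set $I$ this means any positive integer $K$ with $\#(I+I)\le K\,\#I$, and for a subspace $L$ any positive integer $K$ with $\dim L^2\le K\dim L$. One can always take $K=\#I$ or $K=\dim L$, so no restriction is imposed. But $K$ may be arbitrarily smaller. For instance, it stays bounded for the components of an algebra of almost integral type.

We begin with semigroups. Let $I\subset\z^n$ be a finite set containing $0$, let $\Delta$ be its convex hull, and assume $q=\dim\Delta\ge1$. Write $k*I$ for the set of sums of $k$ elements of $I$. A {\it relation of length $k$} is an equality $a_1+\dots+a_k=b_1+\dots+b_k$ between elements of $I$. Let $q(k)+1$ be the dimension of the space of functions $I\to\r$ which respect all the relations of length $k$. The number $q(k)$, known as the Freiman dimension of order $k$, is non-increasing in $k$ and eventually equals $q$. We call
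$$\sigma(I)=\sum_{k\ge2}\,(q(k)-q)$$
the {\it excess} of $I$. It vanishes when the relations of length $2$ span all the others.

\begin{THM}\label{T1}
Let $K$ be a doubling constant for $I$ and put $D=\sigma(I)+36K$. Let $w$ be a point of the group generated by $I$, and let $k>D$. If $w-D\Delta$ lies in the relative interior of $(k-D)\Delta$, then $w\in k*I$.
\end{THM}

Applied to a finite subset of an arbitrary semigroup, this gives the approximation theorem with an explicit constant (Corollary \ref{cor-approx}). {\it The statement is false for $D=\sigma(I)+K-4$}, already in dimension one (Example \ref{ex-sharp}). Thus the coefficient of $\sigma(I)$ is best possible and the term linear in $K$ is needed.

Earlier effective results on the sets $k*I$, which go back to \cite{Khovanskii}, include \cite{GSW, GSmW}. They describe $k*I$ up to its boundary, which we do not attempt, but their thresholds grow with the cardinality of $I$ and the size of $\Delta$. Neither quantity enters $D$.

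Now we turn to algebras. Let $2\le\dim L<\infty$ and $H(k)=\dim L^k$. Let $Y\subset\p(L^*)$ be the projective variety whose homogeneous coordinate ring is $A_L$. Denote by $V_k$ the common zero set of the forms of degree $k$ vanishing on $Y$, and by $q(k)$ the largest dimension of an irreducible component of $V_k$ containing $Y$. (For a space spanned by monomials this agrees with the definition above.) The integers $k\ge2$ split into {\it ranges} $k_i\le k<k_{i+1}$, where
$$2=k_0<k_1<\dots<k_\ell<k_{\ell+1}=\infty,$$
on which $q(k)$ takes constant values $q_0>q_1>\dots>q_\ell=\dim Y$.

For each $i$ choose an irreducible variety $Z_i$ of dimension $q_i$ with $Y\subset Z_i\subset V_k$ for all $k<k_{i+1}$. Its coordinate ring $A^{(i)}$ maps onto $A_L$, bijectively in degrees below $k_{i+1}$. Put
$$d_i=\deg Z_i,\qquad \sigma_i=\sum_{k=2}^{k_i}(q(k)-q_i),\qquad D_i=\sigma_i+36K.$$
By \cite[Corollary 3.2]{KK}, $d_i/q_i!$ is the normalized volume of the Newton-Okounkov body of $A^{(i)}$.

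\begin{THM}\label{T2}
Let $K$ be a doubling constant for $L$. Then there are fewer than $2K$ ranges, $D_i\le20Kk_i$, and the following hold.
\begin{enumerate}
\item For $D_i\le k<k_{i+1}$,
$$d_i\binom{k-D_i+q_i}{q_i}\le H(k)\le d_i\binom{k+q_i}{q_i}.$$
\item In the whole range $k_i\le k<k_{i+1}$,
$$(42K)^{-6K}\,d_i\binom{k+q_i}{q_i}\le H(k)\le d_i\binom{k+q_i}{q_i}.$$
\item For $i\ge1$ and $1\le k<k_i$,
$$H(k)\le\frac{k+q_i+1}{k_i+q_i}\;d_i\binom{k+q_i}{q_i}.$$
\end{enumerate}
\end{THM}

By (1), in the $i$-th range $H(k)$ equals the volume of a Newton-Okounkov body times $k^{q_i}$, with relative error $O(K^2k_i/k)$ once $k\ge K^2k_i$. By (3), this regime cannot begin much before $k_i$. The limit theorem sees only the last range.

The upper bound in (1) is due to Chardin \cite{Chardin}. The closest predecessor of the lower bound is the theorem of Chardin and Philippon \cite{CP} (see also \cite{Sombra}). In our notation it has the shift $\sigma_i+\dim L-q_i-1$ in place of $D_i$. The idea of following a variety through the equations of successive degrees is taken from Walsh \cite{Walsh}, whose estimates have constants depending on the ambient dimension. What is new in Theorem \ref{T2} is that all the quadratic equations together cost only $36K$, so that $\dim L$ disappears. For product sets in groups, piecewise monomial growth up to constant factors was proved by Tao \cite{Tao}. See also \cite{HZ} on the growth of sumsets with small doubling.

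Finally let $A$ be an arbitrary graded subalgebra of $A_L$. Fix $m\ge1$ with $A_m\neq0$, and consider only degrees divisible by $m$. For $p$ in the $i$-th range regard $A_p$ as a subspace of $A^{(i)}$, compute its powers there, and put
$$\vol(p)=\lim_{j\to\infty}\frac{\dim A_p^j}{(jp)^{q_i}}.$$
This is the normalized $q_i$-dimensional volume of the Newton-Okounkov body of the subalgebra of $A^{(i)}$ generated by $A_p$. No rate of convergence can hold for all $A$ (Example \ref{ex-norate}). We bound instead the number of scales at which the expected behavior fails.

\begin{THM}\label{T3}
There is an absolute constant $C$ with the following property. For any $A\subset A_L$ as above and $0<\varepsilon\le1/2$, there are at most $CK/\varepsilon$ intervals $J$, each inside one range, such that:
\begin{enumerate}
\item The degrees outside these intervals meet at most $CK^2\varepsilon^{-1}\log(K/\varepsilon)$ of the dyadic intervals $[2^j,2^{j+1})$.
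\item If $J$ lies in the $i$-th range, then either $H_A(k)\le\varepsilon H(k)$ for all degrees $k\in J$, or
$$|H_A(k)-\vol(p)\,k^{q_i}|\le\varepsilon H(k)\qquad\text{for all degrees }p,k\in J.$$
\end{enumerate}
\end{THM}

One of the intervals $J$ must be unbounded. Letting $\varepsilon\to0$ we recover the existence of the growth coefficient and the Fujita approximation theorem for every algebra of almost integral type (Remark \ref{rem-recover}).

All three theorems rest on one degree estimate, proved in Part I. On an affine chart, the algebra generated by $L$ is a finite module over a polynomial ring in $O(K)$ variables. We show that Koszul cycles in these variables have representatives of small degree, and we take their determinant. Several ingredients are borrowed. The maximal rank argument in Lemma \ref{lem-cover} is that of Flanders \cite{Flanders}, and the lemma plays the role of Ruzsa's covering lemma. Products of Koszul cycles and Bezoutian determinants are classical tools \cite{Tate, SS}. The generating function in Part II is modeled on those of \cite{Brion}. The compression argument in Part III follows \cite{GT}.

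We have not determined the best value of the constant $36$. Also, the coefficient of $\sigma_i$ in Theorem \ref{T2}(1) is shown to be optimal only up to a factor of $2$.

\section{Part I: Subspaces with small square}
In this part $L\subset F$ is a subspace with $2\le\dim L<\infty$ and doubling constant $K$, and $q$ is the dimension of its variety $Y$. We use the linear version of Freiman's lemma \cite[Section 4]{BCZ}:
$$\dim L^2\ge(q+1)\dim L-q(q+1)/2.$$
Since $q<\dim L$, the right-hand side exceeds $(q+1)\dim L/2$. Hence
\begin{equation}\label{eq-q}
1\le q\le2K-2.
\end{equation}

\subsection{A covering lemma}\label{sec-cover}
In this section we show that $L^2$ is obtained from $L$ by multiplying by a few functions.

\begin{Lem}\label{lem-cover}
Let $M,U\subset F$ be finite dimensional subspaces and $r\ge1$. There is a subspace $W\subset M$ with $\dim W\le r$ such that the space $U'=\{g\in U\mid gM\subset WU\}$ has dimension at least $\dim U-\dim(MU)/r$.
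\end{Lem}
\begin{proof}
For $a\in M^{\oplus r}$ define $\mu_a:U^{\oplus r}\to MU$ by $\mu_a(g)=\sum a_ig_i$. Choose $a$ so that $\mu_a$ has maximal rank, and let $W$ be the span of the $a_i$. The image of $\mu_a$ is $WU$.

We claim that $\mu_b(\ker\mu_a)\subset WU$ for every $b\in M^{\oplus r}$. Suppose $\mu_a(g)=0$ and $\mu_b(g)\notin WU$. Take vectors $v_j$ such that the $\mu_a(v_j)$ form a basis of $WU$. The vectors $\mu_{a+\tau b}(v_j)$ and $\mu_b(g)$ are independent for $\tau=0$, hence for some $\tau\ne0$. As $\mu_{a+\tau b}(g)=\tau\mu_b(g)$, this contradicts the maximality.

Taking $b$ with one non-zero entry, we see that $\ker\mu_a\subset U'^{\oplus r}$. Therefore $r\dim U'\ge r\dim U-\dim MU$.
\end{proof}

\begin{Prop}\label{prop-cover}
There are a non-zero $g\in L$ and a subspace $W\subset L$ with $\dim W\le4K+2$ such that $gL^2\subset W^2L$.
\end{Prop}
\begin{proof}
Use Lemma \ref{lem-cover} twice with $r=2K+1$. For $M=U=L$ it gives $W_1$ and $U'\subset L$ with $U'L\subset W_1L$ and $\dim U'>\dim L/2$. For $M=L$ and $U=U'$ it then gives $W_2$ and a non-zero $g\in U'$ with $gL\subset W_2U'$. So $gL^2\subset W_2W_1L$, and we take $W=W_1+W_2$.
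\end{proof}

For the rest of Part I we divide $L$ and $W$ by $g$. Then $1\in L$, and $L$ is the space of affine functions on the chart $g\neq0$ of $\p(L^*)$. Fix any list $x_1,\dots,x_s\in L$ with $s\le6K$ whose span contains $W$. By \eqref{eq-q} we are free to include any $q$ prescribed elements of $L$ in this list.

Let $P=\k[X_1,\dots,X_s]$ and $E=P\otimes L$. Let $E_j\subset E$ be the part of degree at most $j$ in the variables, and let $\pi:E\to F$ be the map $p\otimes f\mapsto p(x)f$. Proposition \ref{prop-cover} and induction give
\begin{equation}\label{eq-filtr}
L^k\subset\pi(E_{2k-2}),\qquad\pi(E_{k-1})\subset L^k.
\end{equation}

\subsection{An algebra presented in bounded degree}
The algebra generated by $L$ may have relations of very high degree. Here we construct an algebra which retains only relations of low degree.

\begin{Prop}\label{prop-model}
There is a commutative $\k$-algebra $\A$, containing $L$ and generated by it, with unit $1\in L$, such that:
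\begin{enumerate}
\item The identity of $L$ extends to a homomorphism $\A\to F$. Every quadratic relation between elements of $L$ which holds in $F$ holds in $\A$.
\item The map $E\to\A$, $p\otimes f\mapsto p(x)f$, is surjective, and its kernel is generated as a $P$-module by elements of $E_6$.
\end{enumerate}
\end{Prop}
\begin{proof}
Take a basis $f_1=1,f_2,\dots$ of $L$. By \eqref{eq-filtr} we can choose $f_a\circ f_b=f_b\circ f_a\in E_2$ with $\pi(f_a\circ f_b)=f_af_b$ and $1\circ f_b=f_b$. Extend $\circ$ to a $P$-bilinear product on $E$. It is commutative, possibly not associative, and $\pi$ is multiplicative.

Let $R=E_4\cap\ker\pi$, and let $N\subset\ker\pi$ be the $P$-module generated by $R\circ L\subset E_6$. The associator $(u\circ v)\circ w-u\circ(v\circ w)$ is $P$-trilinear and lies in $R$ for $u,v,w\in L$. Hence it always lies in $N$. For $\rho\in R$ and $u,v\in E$ it follows that $(\rho\circ u)\circ v\equiv\rho\circ(u\circ v)\equiv0$ modulo $N$. So $N$ is an ideal and $\A=E/N$ is associative.

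The space $R$ contains the quadratic relations and the elements $X_j\otimes1-1\otimes x_j$. In particular $X_j$ acts on $\A$ as multiplication by $x_j$. All the assertions follow.
\end{proof}

By (1), $\textup{Spec}\,\A$ is a closed subscheme of our chart which contains the affine part of $Y$, and its points lie in $V_2$.

\subsection{Koszul cycles and isolated points}\label{sec-Koszul}
In this section we impose further equations on $\A$ and prove the main degree estimate.

Let $\Lambda$ be any commutative $\k$-algebra. An element of $\A\otimes\Lambda$, or of a quotient of it, has {\it degree at most $k$} if it is a $\Lambda$-linear combination of products of $k$ elements of $L$. A vector has degree at most $k$ if its entries do. Take $Q_1,\dots,Q_c\in\A$ of degrees at most $\delta_1,\dots,\delta_c$, and put
\begin{equation}\label{eq-D}
\B=\A/(Q_1,\dots,Q_c),\qquad D=36K+\sum_j\max(0,\delta_j-2).
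\end{equation}

Fix $\xi_1,\dots,\xi_s\in\Lambda$ and put $z_j=x_j-\xi_j$. Let $\partial$ be the Koszul differential on the exterior algebra of $(\B\otimes\Lambda)^s$. It is the antiderivation with $\partial b=\sum z_jb_j$ on vectors. A vector $b$ is a {\it cycle} if $\partial b=0$, and a {\it boundary} if it lies in the image of $\partial$. We use the same notation over $\A\otimes\Lambda$.

\begin{Th}\label{th-Koszul}
There is a $\k$-subspace $\R\subset(\B\otimes\Lambda)^s$ such that:
\begin{enumerate}
\item Any vector $b$ for which $\partial b$ has degree at most $2$ differs from a vector in $\R$ by a boundary.
\item The determinant of any $s$ vectors in $\R$ has degree at most $D$.
\end{enumerate}
\end{Th}
\begin{proof}
We first prove two statements over $\A\otimes\Lambda$.

(a) {\it An element $u$ of degree at most $k$ can be written as $u^0+\partial\phi$, with $\deg u^0\le1$ and $\deg\phi\le k$.}
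Indeed, a product of two elements of $L$ is a sum of terms $p(x)f$ with $\deg p\le2$ and $f\in L$, by the construction of $\A$. Writing $p(x)=p(\xi)+\sum z_jp_j(x,\xi)$ with $p_j$ of degree at most $1$ in $x$ settles the case $k=2$. Multiplying this identity by $k-2$ elements of $L$ reduces the case $k$ to the case $k-1$.

(b) {\it If $\deg\partial b\le2$, then $b$ differs by a boundary from a vector of degree at most $6$.}
Write also $z_j=X_j-\xi_j$, so that $P\otimes\Lambda=\Lambda[z_1,\dots,z_s]$. Then $E_j\otimes\Lambda$ consists of the polynomials of degree at most $j$ in $z$ with coefficients in $L\otimes\Lambda$. Lift $b$ to $\tilde b\in(E\otimes\Lambda)^s$. By Proposition \ref{prop-model},
$$\partial\tilde b=u+\sum_l p_l\rho_l,$$
where $u\in E_2\otimes\Lambda$, $p_l\in\Lambda[z]$, and the $\rho_l\in E_6$ map to zero in $\A$. The non-constant terms of the $p_l$ can be absorbed by changing the lift $\tilde b$. After this change $\partial\tilde b\in E_6\otimes\Lambda$. So the part of $\tilde b$ of degree at least $6$ in $z$ is a cycle. It is a boundary, because the Koszul complex of the variables of a polynomial ring is exact in positive degrees. The remaining part has entries in $E_5\otimes\Lambda$, and its image has degree at most $6$.

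Now use (a) to write $Q_j=Q_j^0+\partial\phi_j$ with $\deg\phi_j\le\delta_j$. Let $\R$ consist of the images of the vectors
$$b'+\sum_ja_j\phi_j,\qquad\deg b'\le6,\quad\deg a_j\le1.$$
Expand the determinant of $s$ such vectors by multilinearity. The terms in which some $\phi_j$ occurs twice vanish. The others have degree at most $6s+\sum_j\max(0,\delta_j+1-6)\le D$. This proves (2).

To prove (1), lift $b$ to $(\A\otimes\Lambda)^s$. Then $\partial b=u+\sum u_jQ_j$ with $\deg u\le2$. By (a), $u_j=a_j+\partial\psi_j$ with $\deg a_j\le1$. Hence
$$\partial\Big(b-\sum Q_j\psi_j-\sum a_j\phi_j\Big)=u+\sum a_jQ_j^0$$
has degree at most $2$. Apply (b) and reduce modulo the $Q_j$.
\end{proof}

\begin{Cor}\label{cor-idem}
Let $y$ be an isolated point of $\textup{Spec}\,\B$, reduced or not. The idempotent $e\in\B$ which equals $1$ at $y$ and $0$ at all other points has degree at most $D$.
\end{Cor}
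\begin{proof}
Put $\bar x_j=x_j-x_j(y)$ and choose $\nu$ with $\bar x_j^\nu e=0$ for all $j$. Take
$$\Lambda=\k[\zeta_1,\dots,\zeta_s]/(\zeta_1^\nu,\dots,\zeta_s^\nu),\qquad\xi_j=x_j(y)+\zeta_j,\qquad\beta_j=\sum_{a+b=\nu-1}\bar x_j^a\zeta_j^b.$$
Then $z_j\beta_je=(\bar x_j^\nu-\zeta_j^\nu)e=0$. So the columns of the diagonal matrix with entries $e\beta_j$ are cycles.

The determinant of $s$ cycles does not change when one of them is changed by a boundary. Indeed, the difference is $\partial$ of an element of the $(s+1)$-th exterior power, which is zero. By Theorem \ref{th-Koszul}, the element $e\beta_1\cdots\beta_s$ therefore has degree at most $D$. So does its coefficient at $(\zeta_1\cdots\zeta_s)^{\nu-1}$, which is $e$.
\end{proof}

\section{Part II: Semigroups of integral points}
In this part we prove Theorem \ref{T1}. Let $G$ be the group generated by $I$, and let $T\subset G\times\z$ be the semigroup with zero generated by $I\times\{1\}$. Its $k$-th level is $T_k=(k*I)\times\{k\}$, and it generates the group $G\times\z$. Denote by $\chi^a\in\c[T]$ the monomial corresponding to $(a,1)$. Denote by $y$ the point at which all monomials equal $1$. We will construct a series supported on $T$ whose coefficients at all deep points are equal and non-zero.

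\subsection{A cocycle of small degree}
In this section we obtain the numerators of the series from Theorem \ref{th-Koszul}.

\begin{Prop}\label{prop-cocycle}
Let $D=\sigma(I)+36K$. There is an alternating function $\Phi:I^{q+1}\to\c[T]$, with values supported on $T_D$, such that
\begin{equation}\label{eq-cocycle}
\sum_{j=0}^{q+1}(-1)^j(1-\chi^{a_j})\,\Phi(a_0,\dots,\widehat{a_j},\dots,a_{q+1})=0
\end{equation}
for all $a_j\in I$, and $\Phi(a_0,\dots,a_q)$ does not vanish at $y$ if $a_0,\dots,a_q$ are affinely independent.
\end{Prop}
\begin{proof}
Apply Proposition \ref{prop-cover} over $\c$ to the span of the $\chi^a$, $a\in I$. After a translation in the torus we may assume $g(y)=1$. The normalized space $L$ has the basis $f_a=\chi^a/g$, and $f_a(y)=1$.

The relations of length $k$ span a subspace of dimension $\#I-q(k)-1$ in $\r^I$. For each $k\ge3$ choose $q(k-1)-q(k)$ relations of length $k$, so that together with those of length $2$ they span all relations. Let $Q_j$ be the corresponding binomials in the $f_a$, and define $\B$ by \eqref{eq-D}. The two meanings of $D$ agree, since
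$$\sum_{k\ge3}(k-2)(q(k-1)-q(k))=\sigma(I).$$
The differential at $y$ of a binomial is its relation vector. So the tangent space to $\textup{Spec}\,\B$ at $y$ has dimension at most $q$. Hence near $y$ this scheme is smooth and coincides with the $q$-dimensional variety $Y$.

Take $\Lambda=\c$ and $\xi_j=x_j(y)$, and choose the list $x_j$ so that $z_1,\dots,z_q$ are local parameters at $y$. The algebra $\B/(z_1,\dots,z_s)$ is spanned by $L$, and its local factor at $y$ is $\c$. Let $e\in L$ represent the idempotent of this factor. Then $e(y)=1$, and $e(1-f_a)$ is an element of degree at most $2$ in the ideal $(z_1,\dots,z_s)$. By Theorem \ref{th-Koszul}(1) there are $h_a\in\R$ with
$$\partial h_a=e(1-f_a).$$

For $l>q$, some multiple $uz_l$ with $u(y)\ne0$ lies in $(z_1,\dots,z_q)$. This gives cycles $c_1,\dots,c_{s-q}$ with linearly independent values at $y$. Boundaries vanish at $y$, so we may take these cycles in $\R$. Map $\B$ to the field of rational functions and put
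$$\phi(a_1,\dots,a_q)=g^D\det(h_{a_1},\dots,h_{a_q},c_1,\dots,c_{s-q}).$$
By Theorem \ref{th-Koszul}(2) this is a polynomial supported on $T_D$.

For a function $u$ on $I$ and an alternating function $\psi$ write
$$(u\wedge\psi)(a_0,a_1,\dots)=\sum_j(-1)^ju(a_j)\psi(\dots,\widehat{a_j},\dots).$$
The exterior product of the $s+1$ vectors $h_{a_0},\dots,h_{a_q},c_1,\dots,c_{s-q}$ is zero. Applying $\partial$ to it and cancelling $e$ gives $\chi\wedge\phi=g\,(1\wedge\phi)$, where $\chi$ is the function $a\mapsto\chi^a$. Put $\Phi=1\wedge\phi$. Then $1\wedge\Phi=0$ and $\chi\wedge\Phi=-1\wedge\chi\wedge\phi=0$. This proves \eqref{eq-cocycle}.

Finally,
$$\Phi(a_0,\dots,a_q)=g^D\det(h_{a_1}-h_{a_0},\dots,h_{a_q}-h_{a_0},c_1,\dots,c_{s-q}).$$
Consider the map $b\mapsto\sum b_j\,dz_j$ from $\c^s$ onto the cotangent space of $Y$ at $y$. The vectors $c_l(y)$ form a basis of its kernel. It sends $h_{a_j}(y)-h_{a_0}(y)$ to $-d(\chi^{a_j}/\chi^{a_0})$. These differentials are independent when the $a_j$ are affinely independent, and then the determinant does not vanish at $y$.
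\end{proof}

\subsection{The uniform approximation theorem}
We now sum the cocycle over a triangulation of $\Delta$.

\begin{proof}[Proof of Theorem \ref{T1}]
In the ring of formal series supported on $T$ put
$$\Omega(a_0,\dots,a_q)=\frac{\Phi(a_0,\dots,a_q)}{(1-\chi^{a_0})\cdots(1-\chi^{a_q})}.$$
By \eqref{eq-cocycle}, $\Omega$ is a simplicial cocycle on the abstract simplex with vertex set $I$. Triangulate $\Delta$ with vertices in $I$, orient the $q$-simplices $\tau$ coherently, and put $\Psi=\sum_\tau\Omega(\tau)$.

Fix $a\in I$. The cocycle identity expresses $\Omega(\tau)$ as the sum of the $\Omega(a,\tau')$ over the oriented facets $\tau'$ of $\tau$. In $\Psi$ the interior facets cancel. Thus $(1-\chi^a)\Psi$ is the sum of the series $\Phi(a,\tau')/\prod_{b\in\tau'}(1-\chi^b)$ over the facets $\tau'$ in the boundary of $\Delta$. In particular it is supported on $T_D+\partial\,\Con(T)$, where $\partial\,\Con(T)$ is the boundary of the cone.

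Call $u\in G\times\z$ {\it deep} if $u-T_D$ lies in the interior of $\Con(T)$. If $u$ is deep then so is $u+(a,1)$, and this point is not in the support of $(1-\chi^a)\Psi$. So $\Psi$ has the same coefficient at $u$ and at $u+(a,1)$, and hence at all points of $u+T$. Any two translates of $T$ intersect, since $T$ generates the group. Therefore $\Psi$ has one and the same coefficient $\gamma$ at all deep points.

To see that $\gamma\neq0$, take a simplex $\tau$ and let $G_\tau$ be the subgroup generated by its vertices $(a,1)$. Choose coset representatives $u$ for $G_\tau$ in $G\times\z$ such that every $u-T_D$ lies in the interior of the cone over $\tau$. Only $\Omega(\tau)$ contributes to the coefficient of $\Psi$ at such a point $u$. Its contribution is the sum of the coefficients of $\Phi(\tau)$ over the coset $u+G_\tau$. Summing over the cosets we get
$$\gamma\cdot[G\times\z:G_\tau]=\Phi(\tau)(y)\neq0.$$
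Since $\Psi$ is supported on $T$, all deep points belong to $T$. The point $(w,k)$ in the theorem is deep.
\end{proof}

Let us return to an arbitrary semigroup $S\ne\{0\}$ and a cone $C'$ as in the introduction. We work in the real span of $S$. By compactness there are a finite set $I\subset S\cup\{0\}$, containing $0$ and generating $G(S)$, and a number $\rho>0$ with the following property: the closed ball of radius $\rho$ about each unit vector of $C'$ lies in the interior of the cone $\Con(I)$.

\begin{Cor}\label{cor-approx}
Every $w\in G(S)\cap C'$ with $|w|\ge(\sigma(I)+36K)\max_{a\in I}|a|/\rho$ belongs to $S$.
\end{Cor}
\begin{proof}
The compact set $w-D\Delta$ lies in the interior of $\Con(I)$. Hence it lies in the interior of $(k-D)\Delta$ for large $k$.
\end{proof}

\subsection{Sharpness}
The following family shows how close Theorems \ref{T1} and \ref{T2} are to being optimal.

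\begin{Ex}\label{ex-sharp}
Take integers $M\ge1$ and $2\le n_1\le\dots\le n_r$. Put $b_0=M$, $b_j=n_jb_{j-1}$ and
$$I=\{0,1,\dots,M\}\cup\{b_1,\dots,b_r\}\subset\z.$$
Then $K=r+2$ is a doubling constant. The relations of length $2$ force a function to be affine on $\{0,\dots,M\}$. There is a relation of length $n_j$ expressing $b_j$ through $b_{j-1}$ and $0$. No shorter relation has $b_j$ as its largest term after common terms are cancelled. Hence
$$q(k)=1+\#\{j\mid n_j>k\},\qquad\sigma=\sigma(I)=\sum(n_j-2).$$

Let $\ds(u)$ be the least number of summands $b_j/M$, $0\le j\le r$, which add up to $u$. It is the sum of the digits of $u$ in the mixed radix system, with unbounded top digit. If $w\in k*I$ then $\ds(\lfloor w/M\rfloor)\le k$.

For any integer $D\ge0$ and large $k$, the point $w=(k-D)b_r-1$ satisfies the hypothesis of Theorem \ref{T1}. It has $\ds(\lfloor w/M\rfloor)=k-D-1+\sum(n_j-1)$. So the conclusion can hold only if
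$$D\ge\sigma+K-3.$$

For the space $L$ spanned by the monomials with exponents in $I$, and for large $k$, we also get
$$H(k)\le M\sum_{0\le u<b_r/M}(k+1-\ds(u))=b_r\Big(k+1-\frac{\sigma+r}{2}\Big).$$
So the shift in Theorem \ref{T2}(1) cannot be less than $(\sigma+K-2)/2$. If $3\le n_1<\dots<n_r$, there are $K-1$ ranges. Note that $\dim L>M$ is arbitrarily large here.
\end{Ex}

\section{Part III: Hilbert functions of graded algebras}
In this part we prove Theorems \ref{T2} and \ref{T3}. For a projective variety $Z$ we write $H_Z$ for the Hilbert function of its homogeneous coordinate ring.

\subsection{Comparison with monomial ideals}
In this section we derive two estimates from the following classical fact.

\begin{Lem}\label{lem-mono}
The proportion of the monomials of degree $k$ which lie in a given monomial ideal is a non-decreasing function of $k$.
\end{Lem}
\begin{proof}
Take a uniformly random monomial of degree $k$. Multiply it by a variable chosen with probability proportional to its exponent plus one. The result is uniformly distributed in degree $k+1$, and it lies in the ideal whenever the original monomial does.
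\end{proof}

\begin{Prop}\label{prop-growth}
If $K$ is a doubling constant for $L$ and $k'\ge k\ge1$, then
$$\dim L^{k'}\le(2k'/k)^{6K}\dim L^k.$$
\end{Prop}
\begin{proof}
In the notation of Section \ref{sec-cover} put $h(j)=\dim\pi(E_j)$. This is the Hilbert function of a module generated in degree $0$ over a polynomial ring in $s+1$ variables. Passing to initial terms, it is also the Hilbert function of a direct sum of quotients by monomial ideals. By Lemma \ref{lem-mono}, $h(j)/\binom{j+s}{s}$ is non-increasing. Hence $h(2k'-2)\le(2k'/k)^sh(k-1)$, and we conclude by \eqref{eq-filtr}.
\end{proof}

\begin{Prop}\label{prop-section}
Let $Z$ be an irreducible projective variety of dimension $r\ge1$ and degree $d$. Let $u_1,\dots,u_r$ be linear forms which cut $Z$ transversally in smooth points $y_1,\dots,y_d$.
\begin{enumerate}
\item The ratio $H_Z(k)/\binom{k+r}{r}$ is non-decreasing and at most $d$.
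\item If the points $y_l$ impose independent conditions on forms of degree $D$, then $H_Z(k)\ge d\binom{k-D+r}{r}$ for $k\ge D$.
\end{enumerate}
\end{Prop}
\begin{proof}
Take a linear form $u_0$ vanishing at none of the $y_l$. For a form $f$ of degree $k$ which is non-zero on $Z$, expand $f/u_0^k$ at each $y_l$ in the local coordinates $u_j/u_0$. The coefficients are indexed by pairs $(\alpha,l)$ with $\alpha\in\z^r_{\ge0}$. Order these pairs first by $|\alpha|$, then lexicographically in $\alpha$, and then by $l$. The {\it leading term} of $f$ is the least pair with a non-zero coefficient. Let $J_{l,k}$ be the set of $\alpha$ for which $(\alpha,l)$ is the leading term of a form of degree $k$. Then $H_Z(k)=\sum_l\#J_{l,k}$.

A form with leading term $(\alpha,l)$ vanishes to order at least $|\alpha|$ at all $d$ points. Cut its divisor by $r-1$ general linear combinations of $u_1,\dots,u_r$. The intersection is finite, and B\'ezout's theorem gives $d|\alpha|\le dk$. So we may identify $\alpha\in J_{l,k}$ with the monomial $u_0^{k-|\alpha|}u_1^{\alpha_1}\cdots u_r^{\alpha_r}$. Multiplying forms by the $u_j$ shows that, for each $l$, these monomials form an ideal. Now (1) follows from Lemma \ref{lem-mono}. Under the assumption of (2), each of the $d$ ideals contains $u_0^D$, which proves (2).
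\end{proof}

\subsection{Algebras generated in degree one}
We combine these estimates with Corollary \ref{cor-idem}.

\begin{proof}[Proof of Theorem \ref{T2}]
Since $Y\subset Z_i\subset V_k$ for $k<k_{i+1}$, the varieties $Y$ and $Z_i$ satisfy the same equations in these degrees. So $H_{Z_i}(k)=H(k)$ for $k<k_{i+1}$. In particular $K$ is a doubling constant for the space of linear forms on $Z_i$. By \eqref{eq-q}, $1\le q_i\le2K-2$. This bounds the number of ranges and gives $D_i\le2Kk_i+36K\le20Kk_i$.

Fix $i$. Successively for $k=3,\dots,k_i$, cut $V_2$ by $q(k-1)-q(k)$ general forms of degree $k$ vanishing on $Y$. A general such form does not vanish identically on a given irreducible variety which contains $Y$ and has dimension greater than $q(k)$. So after the step $k$, all the components containing $Y$ have dimension at most $q(k)$. We obtain forms $Q_j$ with $\sum(\deg Q_j-2)=\sigma_i$ such that $Z_i$ is an irreducible component of
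$$V=V_2\cap\{Q_1=Q_2=\dots=0\}.$$

Apply Part I to the space of linear forms on $Z_i$. It gives a chart $g\ne0$ and an algebra $\A$. General linear forms $u_1,\dots,u_{q_i}$ cut $Z_i$ transversally in $d_i$ smooth points which lie in this chart and on no other component of $V$. Let $\B$ be the quotient of $\A$ by the dehomogenized $Q_j$ and $u_j$. Our $d_i$ points are isolated points of $\textup{Spec}\,\B$, and the number $D$ in \eqref{eq-D} equals $D_i$. By Corollary \ref{cor-idem} they impose independent conditions on forms of degree $D_i$. Proposition \ref{prop-section} now gives
\begin{equation}\label{eq-Z}
d_i\binom{k-D_i+q_i}{q_i}\le H_{Z_i}(k)\le d_i\binom{k+q_i}{q_i},
\end{equation}
the first inequality for all $k\ge D_i$ and the second for all $k$. This proves (1) and the upper bound in (2).

For $k$ in the $i$-th range we have $k+D_i\le21Kk$. By \eqref{eq-Z} and Proposition \ref{prop-growth},
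$$d_i\binom{k+q_i}{q_i}\le H_{Z_i}(k+D_i)\le(42K)^{6K}H_{Z_i}(k).$$
This proves (2).

For $k<k_i$, Proposition \ref{prop-section}(1) applied to $Z_{i-1}$ gives
$$H(k)\le H(k_i-1)\prod_{j=1}^{q_{i-1}}\frac{k+j}{k_i-1+j}.$$
Keep only the first $q_i+1$ factors and bound $H(k_i-1)$ by \eqref{eq-Z}. This proves (3).
\end{proof}

\subsection{Algebras of almost integral type}
In this section we prove Theorem \ref{T3} by applying Theorem \ref{T2} both to $L$ and to the components of $A$. We need one more lemma.

\begin{Lem}\label{lem-compress}
Let $Z$ be an irreducible projective variety of dimension $q$, and $M$ a non-zero subspace of the component of degree $p$ of its coordinate ring. Then for $j\ge1$,
$$\dim M^j\ge j^q\big(\dim M-q\,(H_Z(p+1)-H_Z(p))\big).$$
\end{Lem}
\begin{proof}
Take local coordinates $u_l/u_0$ at a smooth point, with the $u_l$ linear. Assign to a form $f$ the lexicographically least exponent of $f/u_0^{\deg f}$. Let $T_p\subset\z^q$ be the set of values in degree $p$, and $B\subset T_p$ the set of values on $M$. Then $\#T_p=H_Z(p)$, $\#B=\dim M$ and $\dim M^j\ge\#(j*B)$. For each basis vector ${\bf e}_l$ we have $T_p+\{0,{\bf e}_l\}\subset T_{p+1}$. So at most $H_Z(p+1)-H_Z(p)$ lines parallel to ${\bf e}_l$ meet $B$.

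To {\it compress} $B$ along ${\bf e}_l$, replace its intersection with each such line by the segment of the same cardinality whose $l$-th coordinates are $0,1,2,\dots$. This preserves $\#B$ and does not increase the number of lines in any coordinate direction which meet $B$. It does not increase $\#(j*B)$ either, because $\#(U+U')\ge\#U+\#U'-1$ for non-empty finite sets of integers.

Repeat until no compression changes $B$. Then $u-\{0,1\}^q\subset B$ for every $u\in B$ with positive coordinates. There are at least $\#B-q(H_Z(p+1)-H_Z(p))$ such points $u$. The corresponding cubes $ju-\{0,\dots,j-1\}^q$ are disjoint and lie in $j*B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a range and write $Z=Z_i$, $q=q_i$, $c=d_i/q!$ and $\eta=\varepsilon/8$. For degrees in this range (divisible by $m$) put
$$\theta(k)=\frac{H_A(k)}{ck^q},\qquad\omega(p)=\frac{\vol(p)}{c}\le1.$$
We claim that there is an integer $\lambda$ with $\log\lambda=O(K\log(K/\varepsilon))$ such that for $p\ge\lambda k_i$:
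\begin{itemize}
\item[(i)] $\omega(p)\ge\theta(p)-\eta$;
\item[(ii)] if $\theta(p)\ge2\eta$ and $\lambda p\le k<k_{i+1}$, then $\theta(k)\ge\omega(p)-\eta$.
\end{itemize}

If $\lambda$ exceeds a large absolute multiple of $K^3/\varepsilon$, then \eqref{eq-Z} gives, for all integers $p\ge\lambda k_i$,
\begin{equation}\label{eq-near}
\tfrac12cp^q\le H_Z(p)\le2cp^q,\qquad q\,(H_Z(p+1)-H_Z(p))\le\eta cp^q.
\end{equation}
Statement (i) follows from Lemma \ref{lem-compress} with $M=A_p\subset A^{(i)}$.

Suppose $\theta(p)\ge2\eta$, so that $\dim M\ge2\eta cp^q$. By (i), the variety of $M$ has dimension $q$. Its degree is $d'=q!\,c\,\omega(p)p^q$. By \eqref{eq-near}, $K'=\lceil2^q/\eta\rceil$ is a doubling constant for $M$. Let $k'$ be the beginning of the last range of $M$. Either $k'=2$, or Theorem \ref{T2}(3) in degree $1$ gives $\dim M\le(q+1)(q+2)d'/k'$. In both cases $k'\le(q+2)!/(2\eta)$. Put $D'=20K'k'$. By Theorem \ref{T2}(1),
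$$\dim M^j\ge c\,\omega(p)p^q(j-D')^q\qquad\text{for }j\ge D'.$$
Require also $\lambda\ge q(D'+1)/\eta$, which the bounds on $K'$ and $k'$ allow. Let $\lambda p\le k<k_{i+1}$ and $j=\lfloor k/p\rfloor$. The space $M^j$ injects into $A_{jp}$ because $jp<k_{i+1}$. Also $H_A(jp)\le H_A(k)$ because $A_m\neq0$. Hence
$$\theta(k)\ge\omega(p)\Big(1-\frac{D'+1}{\lambda}\Big)^q\ge\omega(p)-\eta,$$
which proves (ii).

Now let $\Theta(k)$ be the maximum of $\theta(p)$ over $\lambda k_i\le p\le k$. It is non-decreasing and takes values in $[0,2]$. Split the degrees in $[\lambda k_i,k_{i+1})$ into $O(1/\varepsilon)$ blocks, on each of which $t\le\Theta<t+\eta$ for some multiple $t$ of $\eta$. To a block running from $\alpha$ to $\beta\le\infty$ attach the interval $J=[\lambda\alpha,\beta/\lambda]$, which may be empty.

If $t<4\eta$, then $\theta\le4\eta$ on $J$. Suppose $t\ge4\eta$. Some $p\le\alpha$ has $\theta(p)\ge t$, so (i) and (ii) give
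$$t-2\eta\le\theta(k)\le t+\eta\qquad\text{for }\lambda\alpha\le k\le\beta.$$
For $p\in J$ we may therefore apply (i) and (ii) once more, and we get
$$t-3\eta\le\omega(p)\le\theta(\lambda p)+\eta\le t+2\eta.$$
Thus $|\theta(k)-\omega(p)|\le4\eta$ for $p,k\in J$. Since $ck^q\le2H(k)$, assertion (2) holds in both cases.

Over all the ranges we obtain $O(K/\varepsilon)$ intervals $J$. The remaining degrees lie in $O(K/\varepsilon)$ intervals of the form $[u,\lambda u]$. Each of these meets $O(\log\lambda)$ dyadic intervals. This proves (1).
\end{proof}

\begin{Rem}\label{rem-recover}
Let $A\ne\k$ be of almost integral type and of transcendence degree $q+1$. We can choose $L$ so that $A\subset A_L$ and $\dim Y=q$. Indeed, start with any $A_L\supset A$ and divide it by a homogeneous prime ideal which is maximal among those meeting $A$ only in zero. By the Nullstellensatz the quotient is algebraic over $A$.

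The ratio $H_A(k)/k^q$ is bounded below by a positive constant on the large multiples of $m$. So for small $\varepsilon$ the second alternative of Theorem \ref{T3}(2) holds on the unbounded interval. Hence $H_A(k)/k^q$ and $\vol(p)$ converge to a common positive limit along the multiples of $m$. This extends to all degrees in the support of $H_A$, since $H_A(k)$ and $k^q\vol(k)$ do not decrease when an element of the support is added to $k$.
\end{Rem}

\begin{Ex}\label{ex-norate}
Let $L$ be spanned by $1$ and $x$, so that $K=2$. For a non-decreasing function $\varphi$ with values in $[0,1]$, let the $k$-th component of $A$ consist of the polynomials in $x$ of degree at most $k\varphi(k)$. Then $A$ is a subalgebra of $A_L$ and $H_A(k)=\lfloor k\varphi(k)\rfloor+1$. So $H_A(k)/k$ can converge arbitrarily slowly, and it can have about $1/\varepsilon$ jumps of size $\varepsilon$ at arbitrarily distant scales. For $\varphi(k)=\min(1,\delta\sqrt k)$ with small $\delta$, the function $H_A$ grows like $k^{3/2}$ on arbitrarily many dyadic intervals. Thus the error in Theorem \ref{T3} cannot be measured against $H_A$ in place of $H$.
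\end{Ex}

\end{document}
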